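\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
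\newcommand{\OO}{\mathbf{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}

\title[Groups with few real-valued characters]{THE STRUCTURE OF FINITE GROUPS WITH A BOUNDED NUMBER OF REAL-VALUED IRREDUCIBLE CHARACTERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with at most $k$ real-valued irreducible characters. We prove that the last term of the derived series of $G$ has order bounded in terms of $k$. In particular, only finitely many finite perfect groups have a given number of real-valued irreducible characters. We also show that $G$ has a solvable normal subgroup of bounded index and $2$-length at most one, and that a Sylow $2$-subgroup of $G$ has a normal subgroup of bounded derived length with quotient of bounded rank. These results give, for every $k$, an answer to Iwasaki's problem on the structure of such groups, up to terms bounded by a function of $k$.
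\end{abstract}


\maketitle

\section{Introduction}

By a theorem of Landau \cite{Lan}, only finitely many finite groups have a given number of irreducible characters. This fails for the number $k_\R(G)$ of real-valued irreducible characters, since $k_\R(G)=1$ whenever $|G|$ is odd. One can still ask how much of $G$ is controlled by $k_\R(G)$. The problem was raised by Iwasaki \cite{Iwa}, who proved that if $k_\R(G)=2$, then a Sylow $2$-subgroup of $G$ is normal and is homocyclic or a Suzuki $2$-group. Moret\'o and Navarro \cite{MN} dealt with $k_\R(G)=3$, where the Sylow $2$-subgroups are cyclic or normal, and Tong-Viet \cite{TV} determined the nonsolvable groups with $k_\R(G)=4$.

For arbitrary $k$, the closest earlier work is the following. We call a quantity \emph{$k$-bounded} if it is at most some function of $k$ alone. Hung, Schaeffer Fry, Tong-Viet and Vinroot \cite{HSTV} proved that if $k_\R(G)\le k$, then the solvable radical $\Sol(G)$ has $k$-bounded index. This leaves the radical itself undescribed. At the other extreme, Jaikin-Zapirain and Tent \cite{JT} studied $2$-groups. They observed that a $2$-group with $k_\R(G)\le k$ has $k$-bounded rank, and they found infinitely many $2$-groups with $k_\R(G)=25$. (The \emph{rank} of a finite group is the least $r$ such that all its subgroups can be generated by $r$ elements.)

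Our main result, proved in Section \ref{sec:A}, shows that Landau's theorem does hold for real-valued characters of perfect groups. We write $G^{(\infty)}$ for the last term of the derived series of $G$.

\begin{thmalph}\label{thm:A}
There is a function $f$ such that every finite group $G$ with $k_\R(G)\le k$ has a normal subgroup $R$ of order at most $f(k)$ for which $G/R$ is solvable of $2$-length at most $2$. In particular,
\[|G^{(\infty)}|\le f(k),\]
and there are only finitely many finite perfect groups with at most $k$ real-valued irreducible characters.
\end{thmalph}

Since $\bC_G(G^{(\infty)})$ is solvable, Theorem \ref{thm:A} strengthens the bound for $|G:\Sol(G)|$, which we use in its proof. It also implies that an infinite perfect profinite group has infinitely many continuous real-valued irreducible characters.

The theorems of Iwasaki and of Moret\'o and Navarro describe both the position and the structure of the Sylow $2$-subgroups. The next two results, proved in Section \ref{sec:Sylow}, do this for all $k$.

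\begin{thmalph}\label{thm:B}
If $G$ is a finite group with $k_\R(G)\le k$, then $|G:\OO_{2',2,2'}(G)|$ is $k$-bounded. That is, $G$ has a solvable normal subgroup of $k$-bounded index and $2$-length at most $1$.
\end{thmalph}

Taking the direct product with a group of odd order does not change $k_\R(G)$. So a structure theorem can only be expected for $\OO^{2'}(G)$, the subgroup generated by the $2$-elements of $G$.

\begin{thmalph}\label{thm:C}
Let $G$ be a finite group with $k_\R(G)\le k$. Then $G$ has normal subgroups $O\le N\le P\le \OO^{2'}(G)$ such that
\begin{enumerate}[$(1)$]
\item $O$ has odd order and derived length less than $2k$, and $P/O$ is a $2$-group;
\item $N/O$ has $k$-bounded derived length, and $P/N$ has $k$-bounded rank;
\item $\OO^{2'}(G)/P$ has $k$-bounded order.
\end{enumerate}
In particular, a Sylow $2$-subgroup of $G$ has a normal subgroup of $k$-bounded derived length with quotient of $k$-bounded rank.
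\end{thmalph}

Homocyclic and Suzuki $2$-groups account for the layer $N/O$, and the groups of \cite{JT} account for $P/N$. In Section \ref{sec:examples} we show that neither layer can be omitted, and that derived length cannot be replaced by nilpotency class in part (2), even for $k=4$. We also show that the $2$-length in Theorem \ref{thm:A} cannot be lowered to $1$.

The proofs start from a description of the action of $G$ on its large chief factors, obtained in Section \ref{sec:chief} by counting orbits. Orbit counting in linear groups is a standard tool for theorems of Landau type; see \cite{MoNg} for the case of $p$-regular classes. For Theorem \ref{thm:C} we study eigenvalues on the associated Lie ring, following the method of Higman \cite{Hig}. For Theorem \ref{thm:A} we pass to a $2$-adic analytic limit, in which no element has the eigenvalue $-1$ on the Lie algebra. This idea is due to Jaikin-Zapirain and Tent, who used it for pro-$2$ groups. In Section \ref{sec:analytic} we combine it with a theorem of Borel and Mostow to control the elements of odd order.

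Because of this passage to a limit, we obtain no explicit function $f$ in Theorem \ref{thm:A}. The classification of finite simple groups enters only through \cite{HSTV}, and we use the Feit--Thompson theorem without comment. As noted in \cite{HSTV}, the groups $\PSL_2(3^{2m+1})$ rule out a version of Theorem \ref{thm:A} for rational-valued characters.

\section{Real elements and chief factors}\label{sec:chief}

Groups are finite, except in Section \ref{sec:analytic}. An element is \emph{real} if it is conjugate to its inverse. By Brauer's permutation lemma, $k_\R(G)$ is also the number of conjugacy classes of real elements. We write $\bF(G)$ and $\bF^*(G)$ for the Fitting and generalized Fitting subgroups, and $\gamma_\infty(G)$ for the last term of the lower central series. We set
\[\bM(G):=\OO^{2'}(\OO^2(\OO^{2'}(G)))\qquad\text{and}\qquad \bR(G):=\OO^2(\bM(G)).\]
The formation of these subgroups commutes with surjective homomorphisms. The group $\bR(G)$ is generated by elements of odd order, and $G/\bR(G)$ is solvable of $2$-length at most $2$.

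\subsection{Preliminary results}

\begin{theorem}[{\cite[Theorem B]{HSTV}}]\label{thm:HSTV}
If $k_\R(G)\le k$, then $|G:\Sol(G)|$ is $k$-bounded.
\end{theorem}

\begin{lemma}\label{lem:basic}
Suppose that $k_\R(G)\le k$.
\begin{enumerate}[$(1)$]
\item If $N\trianglelefteq G$ and $H\le G$, then $k_\R(G/N)\le k$ and $k_\R(H)\le k|G:H|$.
\item Every real $2$-element of $G$ has order less than $2^k$.
\item Let $B\le A$ be normal subgroups of $G$ such that $A/B$ is an elementary abelian $2$-group. Then $G$ has at most $k$ orbits on $A/B$. In particular, the $G$-module $A/B$ has fewer than $k$ composition factors.
\item In a chief series of $G$, fewer than $k$ of the factors of odd order are acted on nontrivially by $\OO^{2'}(G)$.
\item If $G$ is a $2$-group, then its rank is $k$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Characters of $G/N$ inflate to $G$. A real element of $H$ is real in $G$, and a class of $G$ is a union of at most $|G:H|$ orbits of $H$. This gives (1). Part (2) holds because powers of real elements are real, and (3) holds because all elements of $A/B$ are real in $G/B$. Part (5) is \cite[Lemma 2.7(2)]{JT}.

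Let $A/B$ be a factor as in (4). Some element of $G$ acts on it as an involution, and so inverts a nontrivial element of $A/B$. By \cite[Lemma 2.2]{GNT}, a real element of odd order in a quotient of $G$ is the image of a real element of $G$. Hence $A\setminus B$ contains a real class of $G$. The sets $A\setminus B$ are pairwise disjoint and do not contain $1$, so (4) follows.
\end{proof}

We shall use Schur's theorem that $|X'|$ is bounded in terms of $|X:\bZ(X)|$, together with the following variant of it.

\begin{lemma}\label{lem:schur}
Suppose that the product of the orders of the noncentral factors in a chief series of $X$ is at most $n$. Then $|\gamma_\infty(X)|$ is $n$-bounded.
\end{lemma}

\begin{proof}
We use induction on $n$, and we may assume that $Y:=\gamma_\infty(X)\ne1$. Let $Z$ be the hypercenter of $X$, and let $N/Z$ be a minimal normal subgroup of $X/Z$. Then $N/Z$ is noncentral, so $|N/Z|\le n$, and $|YN/N|$ is $n$-bounded by induction. Thus $|YZ/Z|$ is $n$-bounded. Since $[Y,Z]=1$, Schur's theorem bounds $|Y'|$.

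We may now assume that $Y$ is abelian, and it suffices to show that no chief factor of $X$ inside $Y$ is central. Let $Y_r$ be a Sylow $r$-subgroup of $Y$. Since $Y_r=[Y_r,X]$, we have $Y_r=[Y_r,\OO^r(X)]$. As $X/Y$ is nilpotent, $\OO^r(X)$ acts on $Y_r$ as an $r'$-group. The claim follows by coprime action.
\end{proof}

\subsection{Linear groups with few real orbits}

Let $V$ be a faithful irreducible $\F_pH$-module. A vector $v\in V$ is \emph{real} if $-v$ lies in the $H$-orbit of $v$. We say that $(H,V)$ is a \emph{$k$-pair} if $k_\R(H)\le k$, the group $H$ has at most $k$ orbits on the real vectors, and either $p=2$ or $|H|$ is even.

If $k_\R(G)\le k$ and $V$ is an abelian chief factor of $G$, then $(G/\bC_G(V),V)$ satisfies the first two conditions by Lemma \ref{lem:basic}(1).

\begin{lemma}\label{lem:blocks}
Let $(H,V)$ be a $k$-pair, and suppose that $V=V_1\oplus\cdots\oplus V_m$, where the $V_i$ are nonzero subspaces permuted by $H$. Then $m\le4k^2$, and $m<k$ if $p=2$.
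\end{lemma}

\begin{proof}
The \emph{support} of a vector is the set of $i$ for which its component in $V_i$ is nonzero. The size of the support is constant on $H$-orbits. If $p=2$, then every vector is real, so $m+1\le k$.

Let $p$ be odd. For an involution $t\in H$, let $\Sigma(t)$ be the set of $i$ such that $t$ does not fix $V_i$ pointwise. Every $\langle t\rangle$-orbit on $\Sigma(t)$ is the support of a vector inverted by $t$. Adding such vectors, we see that there are fewer than $k$ of these orbits, so $|\Sigma(t)|<2k$.

Choose $t$ with $\Sigma:=\Sigma(t)$ as large as possible. Since $H$ is transitive on the $V_i$, the average of $|\Sigma\cap\Sigma^h|$ over $h\in H$ is $|\Sigma|^2/m$. If $m>|\Sigma|^2$, then $\Sigma\cap\Sigma^h=\emptyset$ for some $h$. In that case $tt^h$ is an involution with $\Sigma(tt^h)=\Sigma\cup\Sigma^h$, contrary to the choice of $t$. Hence $m\le|\Sigma|^2\le4k^2$.
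\end{proof}

\begin{proposition}\label{prop:linear}
There is a function $b$ such that the following holds for every $k$-pair $(H,V)$ with $|V|>b(k)$.
\begin{enumerate}[$(1)$]
\item If $p$ is odd, then the derived subgroup of $\OO^{2'}(H)$ has odd order.
\item If $p=2$, then $|H|$ is odd. Moreover, $V$ is a direct sum of fewer than $k$ subspaces permuted by $H$, each of which can be identified with a field $\F_q$ so that its stabilizer acts on it as a subgroup of $\GamL_1(q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We fix $k$. Implied constants depend only on $k$, and $o(1)$ denotes a quantity that tends to $0$ as $|V|\to\infty$.

Choose a decomposition $V=V_1\oplus\cdots\oplus V_m$ as in Lemma \ref{lem:blocks} with $m$ maximal. Let $W:=V_1$, and let $X\le\GL(W)$ be the group induced by the stabilizer of $W$. Then $X$ is irreducible and primitive on $W$. Also $k_\R(X)\le mk$, so $|X:\Sol(X)|=O(1)$ by Theorem \ref{thm:HSTV}.

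Let $U$ be a maximal abelian normal subgroup of $X$, and let $C:=\bC_X(U)$. As $W$ is homogeneous for $U$, the subring $\F$ of $\End(W)$ generated by $U$ is a field. Write $q:=|\F|$ and $d:=\dim_\F W$. The group $X$ acts $\F$-semilinearly on $W$, so $|X:C|\le\log_2q$. Put $\ell:=\log_2|C:U|$.

\smallskip
\textbf{Step 1}: $\ell=O(\log^2(2d))$.

Let $F:=\bF(C)$. By the maximality of $U$, every characteristic abelian subgroup of $F$ lies in $U$. Hence $\bZ(F)=U$. Moreover $F$ has class at most $2$, for if its class were $c\ge3$, then $\gamma_{c-1}(F)$ would be abelian and not central. So $F$ acts by conjugation on the line $\F g$, for $g\in F$, through the character $h\mapsto[g,h]\in U$. Different cosets $gU$ give different characters. Thus a transversal for $U$ in $F$ is linearly independent in $\End_\F(W)$, and $|F:U|\le d^2$. It follows that
\[u:=|\bF^*(C):U|\le d^2\,|X:\Sol(X)|=O(d^2).\]
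Now $C/U$ acts faithfully on $\bF^*(C)$ and trivially on $U$. The kernel of its action on $\bF^*(C)/U$ embeds in $\Hom(\bF^*(C)/U,U)$, which has order at most $u$ because $U$ is cyclic. A group of order $u$ has at most $u^{\log_2u}$ automorphisms. Therefore $|C:U|\le u^{1+\log_2u}$, as required.

\smallskip
\textbf{Step 2}: $|W|^{1/(\ell+2)}\le2k|X|$, and $|W|\le k|X|$ if $p=2$.

Two vectors of $W$ that are conjugate under $H$ are conjugate under $X$. So $W$ contains at most $k|X|$ real vectors, and this settles the case $p=2$. Let $p$ be odd.

Suppose first that $|X|$ is odd. Then an involution $t\in H$ moves some $V_i$, and we may assume that it moves $W$. For $0\ne w\in W$, the vector $w-wt$ is real and has exactly two nonzero components. Its orbit determines the unordered pair of $H$-orbits of these components. Hence $X$ has at most $2k$ orbits on $W$, and $|W|\le2k|X|$.

Suppose next that $X$ contains an involution $t$. The vectors of $[W,t]$ are real, so it is enough to prove that $|[W,t]|\ge|W|^{1/(\ell+2)}$. If $t\notin C$, then $\alpha^t=-\alpha$ for some $0\ne\alpha\in\F$. Multiplication by $\alpha$ interchanges the two eigenspaces of $t$, so $|[W,t]|=|W|^{1/2}$. If $t\in C$, let $J\le C$ be the normal closure of $t$ in $X$. If $J$ is abelian, then $J\le U$, so $t=-1$ and $[W,t]=W$. Otherwise, choose conjugates $t_1,\dots,t_s$ of $t$, with $s\le\ell$, that generate $JU$ modulo $U$. As $U$ is central in $C$, the group $\langle t_1,\dots,t_s\rangle$ contains the nontrivial normal subgroup $J'$ of $X$. Hence $W=[W,J']=\sum_i[W,t_i]$, and $|[W,t]|\ge|W|^{1/\ell}$.

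\smallskip
\textbf{Step 3}: $d=O(1)$.

We have $|X|\le2^\ell q\log_2q\le2^\ell q^2$. So Step 2 gives $q^{d/(\ell+2)-2}\le2^{\ell+1}k$, whence $d=O((\ell+1)^2)$. By Step 1 we get $d=O(\log^4(2d))$, and so $d$ and $\ell$ are bounded.

Since $|V|=q^{dm}$, it follows that $q\to\infty$ as $|V|\to\infty$. Moreover
\begin{equation}\label{eq:sizes}
|X:U|=O(\log q)\qquad\text{and}\qquad |H|\ge|X|\ge q^{\delta-o(1)}
\end{equation}
for some $\delta>0$ depending only on $k$. If $p=2$, then $q^d\le k|X|=O(q\log q)$, so $d=1$ when $|V|$ is large. This proves the second assertion of (2).

\smallskip
\textbf{Step 4}: $H$ has an abelian normal subgroup $Z$ that is centralized by $K:=\OO^{2'}(H)$ and satisfies $|H:Z|=q^{o(1)}$.

Let $T$ consist of the elements of $H$ that stabilize every $V_i$ and act on it as an element of the corresponding conjugate of $U$. Then $T$ is an abelian normal subgroup of $H$ of rank at most $m$, and
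\[y:=|H:T|\le m!\,|X:U|^m=(\log q)^{O(1)}.\]
At most $ky$ elements of $T$ are real in $H$. So each of them has order at most $ky$, and the least common multiple $e$ of their orders is at most $(ky)^k$.

Suppose that $B\le T$ is normal in $H$, and that $g\in H$ is such that $g^2$ centralizes $B$. For $x\in B$, the element $[x,g]$ is inverted by $g$, so $[x^e,g]=[x,g]^e=1$. Thus $g$ centralizes the subgroup $B^e$ of $e$th powers. Let $a:=\lfloor\log_2y\rfloor$. If $g$ is a $2$-element, then $g^{2^a}\in T$. Applying the preceding remark $a$ times, we find that $g$ centralizes $Z:=T^{e^a}$. So $K$ centralizes $Z$. Finally,
\[\log|H:Z|\le\log y+am\log e=O((\log\log q)^2)=o(\log q).\]

\smallskip
\textbf{Step 5}: Conclusion.

Let $Y$ be a homogeneous component of $V$ as a $Z$-module. The subring of $\End(Y)$ generated by $Z$ is a field $\F_{q_0}$. The group $K$ stabilizes $Y$ and acts $\F_{q_0}$-linearly on it. There are at most $4k^2$ components by Lemma \ref{lem:blocks}, and they are conjugate under $H$, so $|Z|\le q_0^{4k^2}$. By \eqref{eq:sizes} and Step 4, it follows that $k|H:Z|<q_0$ when $|V|$ is large.

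An $H$-orbit on $V$ is a union of at most $|H:Z|$ orbits of $Z$, and a $Z$-orbit that meets $Y$ has fewer than $q_0$ elements. Therefore $Y$ contains fewer than $q_0^2$ real vectors.

If $p=2$, then $Y$ has dimension $1$ over $\F_{q_0}$. So $K$ acts on $Y$ as a group of odd order, and hence trivially. As this holds for every $Y$, we get $K=1$, which completes the proof of (2).

If $p$ is odd and $g\in K$ induces an involution on $Y$, then the $(-1)$-eigenspace of $g$ on $Y$ consists of real vectors. So it has dimension $1$ over $\F_{q_0}$, and $g$ has determinant $-1$ on $Y$. Consequently $K'$ induces a group of odd order on every $Y$, and (1) follows.
\end{proof}

\begin{corollary}\label{cor:large}
Suppose that $k_\R(G)\le k$, and let $V$ be an abelian chief factor of $G$ with $|V|>b(k)$. Then $\bM(G)$ centralizes $V$. If $V$ is a $2$-group, then $G/\bC_G(V)$ has odd order.
\end{corollary}

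\begin{proof}
We may assume that $H:=G/\bC_G(V)$ has even order, so that $(H,V)$ is a $k$-pair. By Proposition \ref{prop:linear}, $|V|$ is odd and $K'$ has odd order, where $K:=\OO^{2'}(H)$. Since $K/K'$ is a $2$-group, we get $\OO^2(K)\le K'$, and so $\bM(H)=1$.
\end{proof}

\section{The $2$-length and the Sylow $2$-subgroups}\label{sec:Sylow}

\subsection{The $2$-length}

The following statement includes Theorem \ref{thm:B}.

\begin{theorem}\label{thm:length}
Suppose that $k_\R(G)\le k$. Then $G$ has a normal subgroup $L\ge\OO_{2',2}(G)$ of $k$-bounded index such that $|L:\OO_{2',2}(G)|$ is odd and $L\cap\OO^{2'}(G)\le\OO_{2',2}(G)$.
\end{theorem}

\begin{proof}
We may assume that $\OO_{2'}(G)=1$. Let $S:=\Sol(G)$ and $P:=\OO_2(G)$. By the Hall--Higman lemma, $S/P$ acts faithfully on $P/\Phi(P)$. Let $V_1,\dots,V_s$ be the composition factors of the $G$-module $P/\Phi(P)$, so that $s<k$ by Lemma \ref{lem:basic}(3). Since $\OO_2(S/P)=1$, we have $\bigcap_i\bC_S(V_i)=P$.

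Let $L$ be the subgroup of $S$ that centralizes all those $V_i$ of order at most $b(k)$. Then $|G:L|$ is $k$-bounded by Theorem \ref{thm:HSTV}. By Corollary \ref{cor:large}, $G$ induces a group of odd order on each of the other $V_i$. Hence $|L:P|$ is odd. Also $L\cap\OO^{2'}(G)$ centralizes every $V_i$, and so lies in $P$.
\end{proof}

\subsection{Sums of powers of two}

\begin{lemma}\label{lem:digits}
Let $c,n,d$ be positive integers such that $d$ divides $2^n-1$ and $d>c\,2^{n-n/(2c)}$. Given $a_1,\dots,a_c\in\Z/n\Z$, there is an index $i$ with the following property. Let $b_1,\dots,b_c$ be any rearrangement of $a_1,\dots,a_c$ with $b_1=a_i$, and suppose that the sums
\[s_j:=2^{b_1}+\cdots+2^{b_j}\qquad(1\le j\le c)\]
meet exactly $\nu$ orbits of multiplication by $2$ on $\Z/d\Z$. Then $c\le\nu^2(1+\log_2c)$.
\end{lemma}

\begin{proof}
A nonempty set of at most $2c$ residues modulo $n$ has a cyclic gap of length at least $n/(2c)$. So it has a translate that is represented by integers in the interval $I:=[0,n-n/(2c)]$.

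It follows that two sums of at most $c$ powers of $2$ that are congruent modulo $d$ are congruent modulo $2^n-1$. Indeed, after multiplication by a suitable power of $2$, both are represented modulo $2^n-1$ by positive integers less than $d$, and these integers must be equal.

Translating all the $a_j$ by the same residue does not change the orbits of the $s_j$. So we may assume that the $a_j$ are integers in $I$. Choose $i$ with $a:=a_i$ maximal. Then
\[2^a=s_1<s_2<\cdots<s_c\le c\,2^a<d.\]
Write each $s_j$ as a binary word of length $n$. By the previous paragraph, two of the $s_j$ lie in the same orbit only if their words are cyclic shifts of each other.

Let $w$ be the largest number of ones in any of these words. Adding a power of $2$ raises the number of ones by at most $1$. So all the values $1,\dots,w$ occur, and $w\le\nu$. The leading one of $s_j$ is in a position between $a$ and $a+\log_2c$. A word with at most $w$ ones has at most $w$ cyclic shifts with a one in a given position. Hence each orbit contains at most $w(1+\log_2c)$ of the $s_j$, and $c\le\nu w(1+\log_2c)\le\nu^2(1+\log_2c)$.
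\end{proof}

\subsection{Groups with a normal Sylow $2$-subgroup}

\begin{proposition}\label{prop:sylow}
Let $G=P\rtimes A$, where $P$ is a $2$-group, $|A|$ is odd and $k_\R(G)\le k$. Suppose that $P/\Phi(P)=W_1\oplus\cdots\oplus W_m$, where each $W_i=\F_{2^{n_i}}$ is $A$-invariant and $A$ acts on it as a subgroup of $\GamL_1(2^{n_i})$. Then $P$ has a $G$-invariant subgroup $N$ of $k$-bounded derived length such that $P/N$ has $k$-bounded rank.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}(3) we have $m<k$. Fix an integer $c=c(k)$ with
\begin{equation}\label{eq:c}
c>k^4(1+\log_2c)^3.
\end{equation}
We use induction on $m$, the case $m=0$ being trivial. We may assume that $A$ acts faithfully on $P$, and hence on $P/\Phi(P)$, and that $n:=n_1$ is the largest of the $n_i$.

If $(2^n-1)/(kn^k)\le c\,2^{n-n/(2c)}$, then $n$ and $|A|$ are $k$-bounded. In this case $P$ has $k$-bounded rank by Lemma \ref{lem:basic}(1) and (5), and we take $N=1$. So assume that the opposite inequality holds.

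Since $A$ has at most $k$ orbits on $P/\Phi(P)$, we have $|A|\ge|P/\Phi(P)|/k$. So $A$ has index at most $kn^k$ in $\prod_i\GamL_1(2^{n_i})$. Let $T$ consist of the elements of $A$ that act on $W_1$ as multiplication by an element of $\F_{2^n}^\times$ and trivially on the other $W_i$. Then $T=\langle\tau\rangle$ is a cyclic normal subgroup of $A$. Its order $d$ divides $2^n-1$, and
\[d\ge(2^n-1)/(kn^k)>c\,2^{n-n/(2c)}.\]
Say $\tau$ acts on $W_1$ as multiplication by $\omega$, an element of order $d$.

Let $Q:=[P,T]$. This is a normal subgroup of $G$, and its image in $P/\Phi(P)$ is $W_1$. So the inductive hypothesis applies to $G/Q$, and it is enough to prove that $\gamma_c(Q)=1$. Consider the graded Lie algebra
\[\mathfrak L=\bigoplus_{j\ge1}\mathfrak L_j,\qquad \mathfrak L_j:=(\gamma_j(Q)/\gamma_{j+1}(Q))\otimes_\Z\overline{\F}_2.\]
It is generated by $\mathfrak L_1$, and $\tau$ acts on it as a diagonalizable automorphism with eigenvalues in $\langle\omega\rangle$.

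\smallskip
\textbf{Step 1}: Every eigenvalue of $\tau$ on $\mathfrak L_1$ has the form $\omega^{2^a}$.

Let $D:=\bC_P(T)$. By coprime action, $P=QD$ and $Q=[Q,T]$. Use bars for images modulo $\Phi(Q)[Q,D]$, which is a normal subgroup of $PT$ contained in $\Phi(P)$. Then $\overline Q$ is elementary abelian and central in $\overline P$, and $\bC_{\overline Q}(T)=1$. Hence $\overline P=\overline Q\times\overline D$, and $\overline Q\cong[P/\Phi(P),T]=W_1$ as $T$-modules. Each eigenspace of $\tau$ on $\mathfrak L_1$ is a module for the $2$-group $D$, so it has a nonzero quotient on which $D$ acts trivially. Therefore every eigenvalue on $\mathfrak L_1$ occurs on $\overline Q\otimes\overline\F_2\cong W_1\otimes\overline\F_2$, as claimed.

\smallskip
\textbf{Step 2}: The eigenvalues of $\tau$ on $\mathfrak L_1\oplus\cdots\oplus\mathfrak L_c$ lie in at most $k^2(1+\log_2c)$ orbits of the squaring map on $\langle\omega\rangle$.

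A chief factor of $G$ inside $P$ is an irreducible $A$-module. By Lemma \ref{lem:blocks}, it has fewer than $k$ homogeneous components as a $T$-module, and the eigenvalues of $\tau$ on one component form a single orbit. For $i\ge0$, the group $B:=\gamma_{2^i}(Q)/\gamma_{2^{i+1}}(Q)$ is abelian. Using power maps, we see that every chief factor of $G$ inside $B$ is isomorphic to a composition factor of $B/\Phi(B)$. There are fewer than $k$ of these by Lemma \ref{lem:basic}(3). So the spaces $\mathfrak L_j$ with $2^i\le j<2^{i+1}$ contribute at most $k^2$ orbits, and the claim follows.

\smallskip
Now suppose that $\gamma_c(Q)\ne1$. Then $\mathfrak L_c\ne0$, so there are eigenvectors $x_1,\dots,x_c\in\mathfrak L_1$ whose left-normed bracket $[x_1,\dots,x_c]$ is nonzero. By Step 1, the eigenvalue of $x_j$ is $\omega^{2^{a_j}}$ for some $a_j\in\Z/n\Z$. Let $i$ be the index given by Lemma \ref{lem:digits}.

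By the Jacobi identity, $[x_1,\dots,x_c]$ is a linear combination of left-normed brackets of the same $c$ entries that begin with $x_i$. One of these is nonzero. Its initial segments are then nonzero eigenvectors in $\mathfrak L_1,\dots,\mathfrak L_c$, with eigenvalues $\omega^{s_1},\dots,\omega^{s_c}$, where the $s_j$ are as in Lemma \ref{lem:digits}. That lemma and Step 2 give $c\le k^4(1+\log_2c)^3$, contrary to \eqref{eq:c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $K:=\OO^{2'}(G)$, $O:=K\cap\OO_{2'}(G)$ and $P:=K\cap\OO_{2',2}(G)$. Let $L$ be as in Theorem \ref{thm:length}. Then $|K:P|\le|G:L|$, which proves (3).

Consider the $k$ sections $O^{(2i)}/O^{(2i+2)}$ of the derived series of $O$, for $0\le i<k$. By Lemma \ref{lem:basic}(4), there is one in which $K$ centralizes every chief factor of $G$. By coprime action, all $2$-elements of $G$ centralize this section, and hence so does $K$. Since $O\le K$, the section is abelian. Thus $O^{(2i+1)}=O^{(2i+2)}$, and so $O^{(2i+1)}=1$. This proves (1).

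As $P/O$ is $G$-isomorphic to $\OO_{2',2}(G)/\OO_{2'}(G)$, we may assume for (2) that $\OO_{2'}(G)=1$. Then $L=P\rtimes A$ with $|A|$ odd, and $k_\R(L)\le k_1:=k|G:L|$. The $A$-module $P/\Phi(P)$ is a direct sum of fewer than $k_1$ irreducible modules, each of which gives a $k_1$-pair. Decompose those of order greater than $b(k_1)$ as in Proposition \ref{prop:linear}(2). Let $A_0$ be the subgroup of $A$ that stabilizes all the resulting subspaces and centralizes the irreducible summands of order at most $b(k_1)$.

Then $PA_0$ has $k$-bounded index in $G$, so $k_\R(PA_0)$ is $k$-bounded. After splitting the centralized summands into subspaces of dimension $1$, we can apply Proposition \ref{prop:sylow} to $PA_0$. It yields a normal subgroup $N_0\le P$ of $PA_0$ of $k$-bounded derived length such that $P/N_0$ has $k$-bounded rank. This subgroup has a $k$-bounded number of $G$-conjugates, all normal in $P$. Their product $N$ satisfies (2).

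Finally, if $S$ is a Sylow $2$-subgroup of $G$, then $S\cap N$ embeds in $N/O$ and $S/(S\cap N)$ embeds in $K/N$.
\end{proof}

\section{Real elements of compact $2$-adic analytic groups}\label{sec:analytic}

We need the following theorem of Borel and Mostow \cite[Theorem 7.6]{BM}: a supersolvable group of semisimple automorphisms of a semisimple Lie algebra in characteristic $0$ stabilizes a Cartan subalgebra.

\begin{lemma}\label{lem:BM}
Let $x$ and $t$ be automorphisms of a semisimple Lie algebra $\mathfrak s$ over a field of characteristic $0$. Suppose that $x\ne1$ has finite odd order and that $x^t=x^{-1}$. Then some power of $t$ has the eigenvalue $-1$.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. Let $t=t_st_u$ be the Jordan decomposition in $\Aut(\mathfrak s)$. Since $t^2$ commutes with $x$, so does $t_u^2$, and therefore so does $t_u$. Thus we may replace $t$ by $t_s$ and assume that $t$ is semisimple.

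The group $\langle x,t\rangle$ is supersolvable. The square of each of its elements lies in $\langle x,t^2\rangle$, which is generated by commuting semisimple maps. So all its elements are semisimple, and it stabilizes a Cartan subalgebra $\mathfrak h$. It permutes the roots, and so acts on $\mathfrak h$ as a finite group.

If $t$ has even order on $\mathfrak h$, then a power of $t$ induces an involution on $\mathfrak h$, and we are done. Otherwise an odd power $t_0$ of $t$ acts trivially on $\mathfrak h$. As $t_0$ inverts $x$ and $x$ has odd order, $x$ also acts trivially on $\mathfrak h$. Then $x$ and $t_0$ act as scalars on each root space, so they commute. This gives $x=x^{-1}$, a contradiction.
\end{proof}

For a profinite group $\Gamma$, we define $\bM(\Gamma)$ and $\bR(\Gamma)$ as before, using closed subgroups. We refer to \cite{DDMS} for uniform groups and their Lie algebras. The first step of the next proof is the argument of \cite[Section 4]{JT}.

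\begin{proposition}\label{prop:analytic}
Let $\Gamma$ be a profinite group with an open normal pro-$2$ subgroup of finite rank. Suppose that $k_\R(\Gamma/N)\le k$ for all open normal subgroups $N$. Then $\bR(\Gamma)$ centralizes an open subgroup of $\Gamma$.
\end{proposition}

\begin{proof}
Let $U$ be an open normal uniform pro-$2$ subgroup of $\Gamma$, and let $\mathfrak l:=\Q_2\otimes\log U$ be the Lie algebra of $\Gamma$. If $g\in\Gamma$ has the eigenvalue $-1$ on $\mathfrak l$, then $g$ inverts some $1\ne u\in U$. Since $U$ is torsion-free, the images of $u$ in the finite quotients of $\Gamma$ are real $2$-elements of unbounded order. This contradicts Lemma \ref{lem:basic}(2). Hence
\begin{equation}\label{eq:minus}
\text{no element of $\Gamma$ has the eigenvalue $-1$ on a $\Gamma$-invariant section of $\mathfrak l$.}
\end{equation}

Let $W$ be a composition factor of the $\Q_2\Gamma$-module $\mathfrak l$, and let $\rho:\Gamma\to\GL(W)$ be the corresponding representation. We claim that $\rho(\bM(\Gamma))=1$.

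The Lie algebra $\mathfrak g\le\mathfrak{gl}(W)$ of $\rho(\Gamma)$ is a quotient of $\mathfrak l$ as a $\Gamma$-module. The sum of the irreducible $\mathfrak g$-submodules of $W$ is $\Gamma$-invariant, so it equals $W$. A Lie algebra in characteristic $0$ with a faithful semisimple module is reductive \cite[Chapter I, \S6.4]{Bou}. Thus $\mathfrak g=\mathfrak z\oplus\mathfrak s$, where $\mathfrak z$ is the center and $\mathfrak s=[\mathfrak g,\mathfrak g]$ is semisimple or zero.

An open subgroup of $\Gamma$ acts trivially on $\mathfrak z$. So $\Gamma$ induces a finite group on $\mathfrak z$, and this group has odd order by \eqref{eq:minus}.

Let $X$ be the group induced by $\Gamma$ on $\mathfrak s$. Its largest normal pro-$2$ subgroup $\OO_2(X)$ is open. Suppose that $X/\OO_2(X)$ has even order. By a theorem of Baer \cite[Theorem 2.13]{Isa}, an involution of this quotient inverts an element $\bar x$ of odd prime order $r$. Lift $\bar x$ to an element $x\in X$ of order $r$. Then $\langle x\rangle$ is a Sylow $r$-subgroup of $\OO_2(X)\langle x\rangle$, and the Frattini argument gives $t\in X$ with $x^t=x^{-1}$. Now Lemma \ref{lem:BM} contradicts \eqref{eq:minus}. Hence $|X:\OO_2(X)|$ is odd.

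It follows that $\OO^{2'}(\Gamma)$ acts trivially on $\mathfrak z$ and as a pro-$2$ group on $\mathfrak s$. Therefore $J:=\rho(\OO^2(\OO^{2'}(\Gamma)))$ acts trivially on $\mathfrak g$, and so centralizes an open subgroup of $\rho(\Gamma)$. By Schur's theorem, $J'$ is finite. The abelian profinite group $J/J'$ has an open pro-$2$ subgroup and no continuous quotient of order $2$, so it is finite as well. Thus $J$ is finite, and it has odd order by \eqref{eq:minus}. This proves the claim.

So $\bM(\Gamma)$ acts unipotently on $\mathfrak l$, and its elements of finite order act trivially. Since $\bR(\Gamma)$ is topologically generated by elements of $\bM(\Gamma)$ of finite odd order, it acts trivially on $\mathfrak l$. That is, it centralizes $U$.
\end{proof}

\begin{corollary}\label{cor:compact}
Let $X$ be a finite group with $k_\R(X)\le k$ and $|X:\OO_2(X)|\le n$. Then $\bR(X)$ centralizes a subgroup of $X$ whose index is bounded in terms of $k$ and $n$.
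\end{corollary}

\begin{proof}
Fix $k$ and $n$, and let $\mathcal X$ be the class of finite groups satisfying the hypothesis. For $X\in\mathcal X$, put $\Phi_0(X):=\OO_2(X)$ and $\Phi_{i+1}(X):=\Phi(\Phi_i(X))$. By Lemma \ref{lem:basic}(1) and (5), the rank of $\OO_2(X)$ is at most some $r=r(k,n)$. Hence $|X:\Phi_i(X)|\le n2^{ri}$.

Let $\mathcal X_i$ be the set of isomorphism types of groups $X\in\mathcal X$ such that $\Phi_i(X)=1$ and $\bR(X)$ acts nontrivially on $\Phi_h(X)/\Phi_{h+1}(X)$ for all $h<i$. This set is finite, and $X\mapsto X/\Phi_i(X)$ maps $\mathcal X_{i+1}$ to $\mathcal X_i$.

Suppose that every $\mathcal X_i$ is nonempty. By K\"onig's lemma, there are $X_i\in\mathcal X_i$ with $X_{i+1}/\Phi_i(X_{i+1})\cong X_i$ for all $i$. Their inverse limit $\Gamma$ has an open normal pro-$2$ subgroup of rank at most $r$, so Proposition \ref{prop:analytic} applies to it. Hence $\bR(\Gamma)$ centralizes the kernel of $\Gamma\to X_i$ for some $i$. But then $\bR(X_{i+1})$ centralizes $\Phi_i(X_{i+1})$, contrary to the definition of $\mathcal X_{i+1}$.

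So $\mathcal X_j$ is empty for some $j=j(k,n)$. Let $X\in\mathcal X$. Since $X/\Phi_j(X)\notin\mathcal X_j$, there is $h<j$ such that $\bR(X)$ centralizes $\Phi_h(X)/\Phi_{h+1}(X)$. As $\bR(X)$ is generated by elements of odd order, it centralizes $\Phi_h(X)$. This subgroup has index at most $n2^{rj}$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We first bound $\bR(G)$ modulo the Frattini subgroup of its largest normal $2$-subgroup.

\begin{proposition}\label{prop:top}
Suppose that $k_\R(G)\le k$, and let $R:=\bR(G)$ and $Q:=\OO_2(R)$. Then $|R:\Phi(Q)|$ is $k$-bounded.
\end{proposition}

\begin{proof}
Let $M:=\bM(G)$. We begin by bounding $|M:\bF(M)|$. Since $M\le\OO^{2'}(G)$, Theorem \ref{thm:length} shows that $M_0:=M\cap\OO_{2',2}(G)$ has $k$-bounded index in $M$. Fix a chief series of $G$ through $\OO_{2'}(G)$. By Lemma \ref{lem:basic}(4) and Corollary \ref{cor:large}, $M$ acts nontrivially on fewer than $k$ of its factors inside $\OO_{2'}(G)$, and these have order at most $b(k)$. So the subgroup $C$ of $M_0$ that centralizes all the factors inside $\OO_{2'}(G)$ has $k$-bounded index in $M$. Now $C\cap\OO_{2'}(G)$ lies in the hypercenter of $C$, and the quotient of $C$ by it is a $2$-group. Hence $C\le\bF(M)$. Thus $|M:\bF(M)|$ is $k$-bounded, and so is $|R:\bF(R)|$.

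Next take a chief series of $G$ that refines
\[\Phi(Q)\le Q\le\bF(R)\le R\le M.\]
The factors between $R$ and $M$ are centralized by $M$, since $M/R$ is a $2$-group. The orders of those between $\bF(R)$ and $R$ have $k$-bounded product. By Lemma \ref{lem:basic}(3) and (4), fewer than $2k$ of the factors between $\Phi(Q)$ and $\bF(R)$ are acted on nontrivially by $M$. Each of these has order at most $b(k)$, by Corollary \ref{cor:large}.

Lemma \ref{lem:schur} now shows that $\gamma_\infty(M/\Phi(Q))$ has $k$-bounded order. Since $M=\OO^{2'}(M)$, every nilpotent quotient of $M$ is a $2$-group. Therefore $\gamma_\infty(M/\Phi(Q))=R/\Phi(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $R:=\bR(G)$ and $Q:=\OO_2(R)$. The group $G/R$ is solvable of $2$-length at most $2$, so $G^{(\infty)}\le R$. We must bound $|R|$.

By Proposition \ref{prop:top}, $\bC_G(R/\Phi(Q))$ has $k$-bounded index in $G$. An element of odd order in this subgroup centralizes both $Q$ and $R/Q$, and hence centralizes $R$. So $X:=G/\bC_G(R)$ has a normal $2$-subgroup of $k$-bounded index. Also $k_\R(X)\le k$, and $\bR(X)$ is the image of $R$, which is isomorphic to $R/\bZ(R)$.

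By Corollary \ref{cor:compact}, the center of $R/\bZ(R)$ has $k$-bounded index. Lemma \ref{lem:schur} then shows that $|\gamma_\infty(R)|$ is $k$-bounded. Finally, $R=\OO^2(R)$, so the nilpotent group $R/\gamma_\infty(R)$ has odd order. It is therefore a quotient of $R/Q$, whose order is $k$-bounded by Proposition \ref{prop:top}. This completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
The group $\AGL_1(q)$ has two real classes if $q$ is even and three if $q$ is odd. For even $q$, its Sylow $2$-subgroups have unbounded rank. For odd $q$, it shows that $\OO_{2',2,2'}(G)$ cannot be replaced by $\OO_{2,2'}(G)$ in Theorem \ref{thm:B}, and that $|O|$ cannot be bounded in Theorem \ref{thm:C}.

On the other hand, let $D$ be a central division algebra of dimension $9$ over $\Q_2$. By \cite{JT}, the finite quotients of a Sylow pro-$2$ subgroup of $\PGL_1(D)$ have at most $25$ real classes, and this pro-$2$ group is not solvable. So the derived length of the Sylow $2$-subgroups cannot be bounded either.
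\end{example}

\begin{example}
We show that the $2$-length in Theorem \ref{thm:A} is best possible. Let $n\ge4$ and $V:=(\Z/2^n\Z)[\omega]$, where $\omega^2+\omega+1=0$. Let $v\mapsto\bar v$ be the ring automorphism that inverts $\omega$. Define automorphisms $x:v\mapsto\omega v$ and $t:v\mapsto5\bar v$ of the additive group of $V$, and put $G:=V\rtimes\langle x,t\rangle$. Then $\bM(G)=V$. So every normal subgroup whose quotient has $2$-length at most $1$ has order at least $4^n$.

An element of $\langle x,t\rangle$ acts as $v\mapsto5^j\omega^iv$ with $j$ even, or as $v\mapsto5^j\omega^i\bar v$ with $j$ odd. In the first case, $1+5^j\omega^i$ is a unit or twice a unit. In the second, the square of the element is multiplication by $5^{2j}$, and $5^{2j}-1$ is $8$ times a unit. Hence every element of $V$ that is real in $G$ has order dividing $8$.

The involution $z$ of $\langle t\rangle$ is multiplication by $1+2^{n-1}$, and all real elements lie in $V\langle x,z\rangle$. Each of the four cosets $Vx^{\pm1}z^i$ is a single $V$-class. If $vz^i$ is real, where $v\in V$, then so is its square, and hence $16v=0$. Thus $k_\R(G)\le4+2\cdot16^2$ for all $n$.
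\end{example}

\begin{example}
We show that derived length cannot be replaced by nilpotency class in Theorem \ref{thm:C}(2). Let $r\ge2$ and $n:=2^r-1$. Let $\mathcal O$ be the ring of integers in the unramified extension of $\Q_2$ of degree $n$, with Frobenius automorphism $\sigma$. By the normal basis theorem, $\mathcal O$ is the regular $\Z_2\langle\sigma\rangle$-module. So it has a $\sigma$-invariant direct summand $B$ of rank $r$ such that $\langle\sigma\rangle$ is transitive on the nonzero elements of $B/2B$.

Put $V:=\mathcal O/2^r\mathcal O$ and $P:=V\rtimes B/2^rB$, where $\beta\in B$ acts as multiplication by $\exp(4\beta)$. The group $\mu$ of $(2^n-1)$th roots of unity in $\mathcal O$ acts on $P$, by multiplication on $V$ and trivially on $B/2^rB$. Let $G:=P\rtimes(\mu\rtimes\langle\sigma\rangle)$.

Since $|G:P|$ is odd, the real elements of $G$ are those of $P$. If $(v,\beta)$ is real, then $2\beta=0$, so $\beta$ is central in $P$. It follows that $-v=\exp(4\beta')v$ for some $\beta'$, and so $2v=0$. The elements $(v,\beta)$ with $2v=0$ and $2\beta=0$ form four classes of $G$. Hence $k_\R(G)=4$.

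Now let $N\trianglelefteq P$, and suppose that $P/N$ has rank less than $r$. Then $N$ contains an element $v\in V\setminus2V$ and an element $(v',\beta)$ with $\beta\notin2B$. Their iterated commutators $(\exp(4\beta)-1)^jv$ are nonzero for $2j<r$. So $N$ has nilpotency class at least $r/2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BM} A. Borel and G.\,D. Mostow, On semi-simple automorphisms of Lie algebras, \emph{Ann. of Math.} (2) \textbf{61} (1955), 389--405.

\bibitem{Bou} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, Berlin, 1989.

\bibitem{DDMS} J.\,D. Dixon, M.\,P.\,F. du Sautoy, A. Mann and D. Segal, \emph{Analytic Pro-$p$ Groups}, 2nd ed., Cambridge University Press, Cambridge, 1999.

\bibitem{GNT} R.\,M. Guralnick, G. Navarro and P.\,H. Tiep, Real class sizes and real character degrees, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{150} (2011), 47--71.

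\bibitem{Hig} G. Higman, Suzuki $2$-groups, \emph{Illinois J. Math.} \textbf{7} (1963), 79--96.

\bibitem{HSTV} N.\,N. Hung, A.\,A. Schaeffer Fry, H.\,P. Tong-Viet and C.\,R. Vinroot, On the number of irreducible real-valued characters of a finite group, \emph{J. Algebra} \textbf{555} (2020), 275--288; arXiv:1905.10827.

\bibitem{Isa} I.\,M. Isaacs, \emph{Finite Group Theory}, American Mathematical Society, Providence, RI, 2008.

\bibitem{Iwa} S. Iwasaki, On finite groups with exactly two real conjugate classes, \emph{Arch. Math.} \textbf{33} (1979/80), 512--517.

\bibitem{JT} A. Jaikin-Zapirain and J. Tent, Finite $2$-groups with odd number of conjugacy classes, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 3663--3688; arXiv:1611.09077.

\bibitem{Lan} E. Landau, \"Uber die Klassenzahl der bin\"aren quadratischen Formen von negativer Discriminante, \emph{Math. Ann.} \textbf{56} (1903), 671--676.

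\bibitem{MN} A. Moret\'o and G. Navarro, Groups with three real valued irreducible characters, \emph{Israel J. Math.} \textbf{163} (2008), 85--92.

\bibitem{MoNg} A. Moret\'o and H.\,N. Nguyen, Variations of Landau's theorem for $p$-regular and $p$-singular conjugacy classes, \emph{Israel J. Math.} \textbf{212} (2016), 961--987; arXiv:1308.0848.

\bibitem{TV} H.\,P. Tong-Viet, Orders of real elements in finite groups, \emph{J. Algebra} \textbf{607} (2022).

\end{thebibliography}

\end{document}
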